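\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{inftheorem}{Theorem}
{\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}}
\newcommand{\A}{\mathcal A}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Xc}{\mathcal X}
\newcommand{\I}{\mathcal I}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathrm E}
\newcommand{\hE}{\widehat{\mathrm E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\Ld}{\Lambda}
\newcommand{\T}{\intercal}
\newcommand{\bA}{\bar A}
\newcommand{\bx}{\bar x}
\newcommand{\tx}{\tilde x}
\newcommand{\hx}{\hat x}
\newcommand{\hy}{\hat y}
\newcommand{\lob}{\underline b}
\newcommand{\upb}{\overline b}
\newcommand{\one}{\mathbf 1}
\newcommand{\poly}{\operatorname{poly}}

\title{Optimal Approximation Guarantees for Distributionally Robust\\
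2-Stage Optimization with Black-Box Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study 2-stage optimization against the worst distribution in a Wasserstein ball whose center is available only through samples. Linhares and Swamy (STOC 2019) reduced this problem to three subroutines, with approximation factors $(\beta_1,\beta_2)$, $\rho$ and $\alpha$, and obtained the ratio $4\alpha B+\ve$, where $B=\rho\beta_1\beta_2$. The factor $4$ is lost in sampling.

We determine the best ratio obtainable from these subroutines. It is an explicit function of the four parameters and is at most $\alpha\bigl(B+\frac1{3B}\bigr)$. We attain it to within $1+\ve$ in polynomial time, using a number of samples linear in the inflation factor. For all $\alpha,\beta_1,\beta_2\ge1$ and $\rho>1$, we prove that no black-box algorithm does better. For total-variation balls, sampling loses only $1+\ve$. For general Wasserstein balls a larger loss is unavoidable: with an arbitrary finite set of first-stage decisions and unlimited computation, the best ratio achievable from polynomially many samples is exactly the golden ratio.

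As consequences, we improve the known guarantees for distributionally robust facility location, vertex cover, edge cover and Steiner tree by factors between $3.9$ and $12.2$.
\end{abstract}

\section{Introduction}

In a 2-stage problem one buys a partial solution $x$, observes a random scenario $A$, and then completes the solution at higher prices. The \emph{distributionally robust} (DR) version allows for error in the scenario distribution. It asks for the solution of least worst-case expected cost, where the worst case ranges over all distributions near a central distribution $p$. We consider
\[
\min_{x\in X}\ \Bigl(c^\T x+\max_{q:\,L_{\mathrm W}(p,q)\le r}\E_{A\sim q}[\text{cost of completing $x$ in scenario $A$}]\Bigr).
\]
Here $L_{\mathrm W}$ is the Wasserstein distance induced by a distance $\ell$ between scenarios. There may be exponentially many scenarios, and $p$ can only be sampled.

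Without robustness, sampling is essentially free. Let $\ld$ bound the factor by which prices rise in the second stage. Then $\poly(\text{input size},\ld/\ve)$ samples suffice to lose only a factor of $1+\ve$~\cite{ShmoysS,CCP}. For the DR problem, Linhares and Swamy~\cite{LS} proved a sampling theorem with the same kind of sample size, but with a loss of $4+\ve$. This loss enters all of their Wasserstein guarantees. One would like to replace it by $1+\ve$. We show that this is impossible in general, and we find the exact loss.

\subsection{Our contributions}

Let $g(x,A)$ be the optimal cost of fractional second-stage actions, and define
\[
g(x,y,A):=\max_{A'\in\A}\bigl(g(x,A')-y\,\ell(A,A')\bigr)\qquad(y\ge0).
\]
The framework of~\cite{LS} uses three subroutines.
\begin{enumerate}
\item[(1)] A \emph{$(\beta_1,\beta_2)$-oracle}. Given $x\in X$, $y\ge0$ and $A$, it returns a scenario $\bA$ with
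\[
g(x,\bA)-y\,\ell(A,\bA)\ \ge\ g(x,A')/\beta_1-\beta_2\,y\,\ell(A,A')\qquad\text{for all }A'.
\]
\item[(2)] A \emph{local $\rho$-approximation}. It rounds a fractional $x$ to some $\tx\in X$ with $c^\T\tx\le\rho\,c^\T x$. For each $A$, it supplies an integral completion of $\tx$ of cost at most $\rho\,g(x,A)$.
\item[(3)] An \emph{LP-relative $\alpha$-approximation}. Given $x\in X$ and $A$, it returns an integral completion of cost at most $\alpha\,g(x,A)$.
\end{enumerate}
The main theorem of~\cite{LS} obtains the ratio $4\alpha\rho\beta_1\beta_2(1+\ve)$ from them. (See their Theorem~1; the constant is computed in their Section~3.3.)

\paragraph{Our results.}
For $\gamma,\beta\ge1$, define
\begin{equation}\label{psi}
\Psi(\gamma,\beta):=\max\Bigl\{\gamma\beta,\ \max_{0\le a\le1}\frac{\beta+(\gamma\beta-1)a}{\beta-a+a^2}\Bigr\}.
\end{equation}
Writing $B=\gamma\beta$, Lemma~\ref{psibound} shows that
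\begin{equation}\label{psiineq}
B\ \le\ \Psi(\gamma,\beta)\ \le\ \Psi(B,1)=\frac{B+1+2\sqrt{B^2-B+1}}{3}\ \le\ B+\frac1{3B}.
\end{equation}
The following theorems use the standing assumptions of Section~\ref{prelim}. The input size is denoted $\I$.

\begin{inftheorem}\label{main}
Given subroutines \textup{(1)--(3)} and $\ve,\delta>0$, we can compute, with probability at least $1-\delta$, a solution to the DR problem of cost at most
\[
(1+\ve)\cdot\min\{\alpha,\rho\}\cdot\Psi(\rho\beta_1,\beta_2)
\]
times the optimum. The running time is $\poly(\I,\ld/\ve,\log\frac1\delta)$, and the number of samples is $O\bigl(\ld\ve^{-5}\log\frac{|X|\,\I}{\ve\delta}\bigr)$. For total-variation balls, $\Psi(\rho\beta_1,\beta_2)$ can be replaced by $\rho\beta_1\beta_2$.
\end{inftheorem}

Thus the factor $4$ becomes at most $1+\frac1{3B^2}$, where $B=\rho\beta_1\beta_2$. The sample size is linear in $\ld$, and $\Omega(\ld)$ samples are needed even without robustness~\cite{ShmoysS}. We have not optimized the exponent of $\ve$.

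The next theorem shows that both the product of the four factors and the correction in $\Psi$ are necessary.

\begin{inftheorem}[Proved as Theorem~\ref{bblower}]\label{introlower}
For all $\alpha,\beta_1,\beta_2\ge1$ and $\rho>1$, no black-box algorithm making polynomially many queries achieves a constant ratio smaller than $\min\{\alpha,\rho\}\Psi(\rho\beta_1,\beta_2)$. This holds even when $\ld$ is a constant and $\ell$ is a tree metric.
\end{inftheorem}

Theorem~\ref{main} exploits convexity of the fractional relaxation, whereas the sampling theorem of~\cite{LS} applies to any finite set $X$. We determine the sampling loss in that setting as well. Let $\varphi=(1+\sqrt5)/2$.

\begin{inftheorem}[Theorems~\ref{golden} and~\ref{samplelower}]\label{introgolden}
For every finite $X$, an algorithm with unlimited computation can achieve the ratio $\varphi+\ve$ using the number of samples in Theorem~\ref{main}. Achieving a constant ratio below $\varphi$ requires exponentially many samples, already for set cover with three elements and $\ld\le2$.
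\end{inftheorem}

Table~\ref{results} lists the consequences for specific problems. Part of the improvement comes from using different rounding factors for the two stages. For set cover, our ratios have the same order as those in~\cite{LS}.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|c|c|}
\hline
 & & \multicolumn{2}{c|}{All scenarios} & \multicolumn{2}{c|}{Scenarios of size $\le k$}\\ \cline{3-6}
Problem & Metric & \cite{LS} & Here & \cite{LS} & Here\\ \hline
Facility location & $\frac12L_1$ & 21.96 & 5.47 & 196 & 27.79\\
Facility location & $\ell^{\mathsf{asym}}_\infty$ & 21.96 & 5.58 & 196 & 27.81\\
Vertex cover & $\frac12L_1$ & 16 & 4 & 101.25 & 8.33\\
Edge cover & $\frac12L_1$ & 12 & 3 & 36 & 4.5\\
Steiner tree & $\frac12L_1$ & 160 & 40 & -- & --\\
Steiner tree & $\ell^{\mathsf{asym}}_\infty$ & 160 & 40.11 & -- & --\\ \hline
\end{tabular}
\caption{Approximation ratios, omitting $\ve$. The metrics are defined in Section~\ref{prelim}.}\label{results}
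\end{table}

\paragraph{Technical takeaways.}
Dualizing the transport budget gives a 2-stage problem with one extra first-stage variable, a multiplier $y$. Scenarios that are too rare to sample contribute a term that hardly depends on $x$ and is nonincreasing in $y$. This term can be large, and it can move the optimal multiplier to a value that the samples do not reveal.

We make no attempt to estimate the term. Instead, we compute a function $M(y)$ describing the cost on the remaining scenarios, and choose a multiplier that is \emph{safe} against every possible optimal multiplier. Without convexity, we do this by shrinking the radius from $r$ to $r/\varphi$. With convexity, we can interpolate between two solutions, which gives $\Psi$. The algorithmic task is to construct a convex $M$ from an approximate oracle that accepts only integral points.

\subsection{Related work}

The closest work is~\cite{LS}; see also Linhares's thesis~\cite{Thesis}. We know of no later improvement to its Wasserstein guarantees. We take from~\cite{LS} the model, the Lagrangian reformulation, and the idea of cutting at a fractional point using oracle answers for its rounding. Their results for $L_\infty$ balls are not considered here.

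Separating high-cost scenarios from the others, and rejecting expensive samples, are ideas of Charikar, Chekuri and P\'al~\cite{CCP}. Our analysis of the ellipsoid method uses the volume argument of Shmoys and Swamy~\cite{ShmoysS}. The applications use threshold rounding~\cite{ShmoysS,FJMM} and the filtering and clustering of~\cite{STA}.

Statistical work on Wasserstein balls, such as~\cite{EK,Gao}, centers the ball at the empirical distribution and chooses the radius to control out-of-sample cost. In our problem the radius is prescribed, the center is the unknown distribution, and the guarantee is multiplicative.

\section{Problem definitions and assumptions}\label{prelim}

Let $\A$ be a finite scenario set, and let $\ell:\A\times\A\to\R_+$ satisfy $\ell(A,A)=0$. Our algorithms need neither symmetry nor the triangle inequality. The distance $L_{\mathrm W}(p,q)$ is the least cost of transporting $p$ to $q$, when moving a unit of mass from $A$ to $A'$ costs $\ell(A,A')$.

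The \emph{discrete metric}, in which all distinct scenarios are equidistant, gives total variation ($\frac12L_1$). When scenarios are subsets of a metric space with distances $w$, we also consider $\ell^{\mathsf{asym}}_\infty(A,A')=\max_{j'\in A'}\min_{j\in A}w_{jj'}$. We assume $r>0$ and rescale $\ell$ so that $r=1$.

Fractional first-stage decisions form a polytope $\Pc\subseteq\R_+^d$, and $X=\Pc\cap\mathbb Z^d$. We use the following assumptions from~\cite{LS}.
\begin{enumerate}
\item[(P1)] We have $0\in X$, $c\ge0$, $\log|X|=\poly(\I)$, and $0\le g(x,A)\le g(0,A)$ for all $x\in\Pc$ and $A\in\A$.
\item[(P2)] For a known $\ld\ge1$, we have $g(0,A)\le g(x,A)+\ld c^\T x$ for all $x\in\Pc$ and $A\in\A$.
\item[(P3)] The polytope $\Pc$ is rational and has an efficient separation oracle. It lies in the ball of radius $R_0$ about the origin and contains a ball of radius $r_0\le1$, where $\log(R_0/r_0)=\poly(\I)$.
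\item[(P4)] Each $g(\cdot,A)$ is convex. We can efficiently compute its value and a subgradient of norm at most $K$, where $\log K=\poly(\I)$.
\end{enumerate}
We do not need their condition (P6), which relates $g$ to $\ell$. Subroutines (1) and (2) are taken to be deterministic.

Let $z(x)=\max_{q:L_{\mathrm W}(p,q)\le1}\E_{A\sim q}[g(x,A)]$ and $h(x)=c^\T x+z(x)$. Write $\E$ for expectation over $A\sim p$. As in~\cite[Section 3.1]{LS}, LP duality gives
\begin{equation}\label{dual}
z(x)=\min_{y\ge0}\bigl(y+\E[g(x,y,A)]\bigr).
\end{equation}
The function $g(x,y,A)$ is nonincreasing in $y$ and is at least $g(x,A)$. By (P1) and (P2),
\begin{equation}\label{infl}
g(x,y,A)\le g(0,y,A)\le g(x',y,A)+\ld c^\T x'\qquad\text{for all }x,x'\in\Pc.
\end{equation}

Our benchmark is $O^*=\min_{x\in\Xc}h(x)$. We take $\Xc=\Pc$, except in Theorem~\ref{golden}, where $\Xc=X$. In both cases $O^*$ is at most the optimum of the discrete problem.

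We assume known bounds $0<\eta\le O^*\le U$ of polynomial bit length. One oracle call at $x=0$, $y=0$ gives $U$. Under the cost normalization used in~\cite{LS}, their Lemma~3.11 either gives $\eta$ or certifies that $x=0$ is optimal.

\section{Distributionally robust problems under the Wasserstein metric}

Throughout, put $\gamma=\rho\beta_1$ and $B=\gamma\beta_2$. We prove a version of Theorem~\ref{main} that allows a larger rounding loss in the first stage.

\begin{theorem}\label{tech}
Let $\nu\ge1$. Suppose that we have a $(\beta_1,\beta_2)$-oracle and an algorithm that rounds any $\bx\in\Pc$ to $\tx\in X$ with
\begin{equation}\label{round}
c^\T\tx\le\nu\gamma\,c^\T\bx,\qquad g(\tx,A)\le\rho\,g(\bx,A)\quad\text{for all }A.
\end{equation}
Within the time and sample bounds of Theorem~\ref{main}, we can find, with probability at least $1-\delta$, a point $\hx\in X$ such that
\[
c^\T\hx/\nu+z(\hx)\le(1+O(\ve))\,\Psi(\gamma,\beta_2)\,O^*.
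\]
For the discrete metric, $\Psi(\gamma,\beta_2)$ can be replaced by $B$.
\end{theorem}

All constants hidden in $O(\ve)$ here and in Section~\ref{saa} are absolute.

\begin{proof}[Proof of Theorem~\ref{main}]
A local $\rho$-approximation satisfies~\eqref{round} with $\nu=1$, so Theorem~\ref{tech} bounds $h(\hx)$. Completing $\hx$ with subroutine (3) costs at most $\alpha h(\hx)$. Applying subroutine (2) to $\hx$ instead gives a solution of cost at most $\rho h(\hx)$. Use the subroutine with the smaller factor, and rescale $\ve$.
\end{proof}

\subsection{A sampling result for distributionally robust problems}\label{saa}

Assume that $1/\ve$ is an integer and is at least $10$. We try the \emph{scales} $\Ld=\eta,2\eta,4\eta,\dots$ in order, up to the first one that is at least $2U$. Let $J$ be their number. We draw a single sample of size
\[
N=\Theta\Bigl(\ld\ve^{-5}\log\frac{|X|J}{\ve\delta}\Bigr).
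\]
Write $\hat p$ for its empirical distribution and $\hE$ for expectation under $\hat p$. At scale $\Ld$, set
\[
\kappa=\frac\ve\ld,\qquad T=\frac{\ld\Ld}{\ve^2},\qquad T'=\frac{6T}\ve,\qquad
Y=\{0,\ve\Ld,2\ve\Ld,\dots,2\Ld\},\qquad y^+=y+\ve\Ld.
\]

\paragraph{Filtering the scenarios.}
For $y\in Y$, let $H_y$ consist of the scenarios $A$ for which the oracle's answer $\bA$ on $(0,y,A)$ satisfies $g(0,\bA)-y\,\ell(A,\bA)>T$. These sets do not depend on the sample. The oracle's guarantee gives
\begin{equation}\label{heavy}
A\in H_y\ \Rightarrow\ g(0,y,A)>T,\qquad\quad
A\notin H_y\ \Rightarrow\ g(0,\beta_1\beta_2y,A)\le\beta_1T.
\end{equation}
Let $y_0$ be the least $y\in Y$ with $\hat p(H_y)\le\kappa$. If there is none, we move to the next scale. Otherwise put $H=H_{y_0}$, $\chi(A)=\one[A\notin H]$ and $Y_0=Y\cap[y_0,\infty)$. Define two versions of the sampled cost:
\begin{align*}
\lob(x,y)&=c^\T x+\hE\bigl[\chi(A)\min\{g(x,y,A),T'\}\bigr],\\
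\upb(x,y)&=c^\T x/\nu+\hE\bigl[\chi(A)\,g(x,By^+,A)\bigr].
\end{align*}

\begin{definition}\label{model}
A \emph{model} is a nonincreasing function $M:[y_0,\infty)\to\R_+$ with the following properties.
\begin{enumerate}
\item[(M1)] $M(y)\le\lob(x,y)$ for all $x\in\Xc$ and $y\ge y_0$.
\item[(M2)] For each $y\in Y_0$ with $M(y)\le\Ld$, we have a point $x_y\in X$ with $\upb(x_y,y)\le\gamma(M(y)+\ve\Ld)$.
\end{enumerate}
Let $y_1$ minimize $M(y)+y$ over $Y_0$, and put $S=M(y_1)+y_1$. The scale is \emph{accepted} if $S\le\Ld$. A point $\hy\in Y_0$ is \emph{$R$-safe} if $M(\hy)\le\Ld$ and
\begin{equation}\label{safe}
\gamma M(\hy)+\max\{B\hy,v\}\le R\bigl(M(v)+v+2\ve\Ld\bigr)\qquad\text{for all }v\ge y_0.
\end{equation}
\end{definition}

At an accepted scale,
\begin{equation}\label{Sbound}
S\le M(v)+v+\ve\Ld\qquad\text{for all }v\ge y_0.
\end{equation}
For $v\le2\Ld$ this follows by rounding $v$ up to $Y_0$, and for $v>2\Ld$ it follows from $S\le\Ld$.

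The following theorem reduces the DR problem to finding a model and a safe point. Its proof is in Appendix~\ref{saaproof}.

\begin{theorem}\label{saathm}
With probability at least $1-\delta$, the following holds for every choice of models. Some scale is accepted, and at the first accepted scale:
\begin{enumerate}
\item[(a)] If $\hy$ is $R$-safe and $R\ge B$, then $\hx=x_{\hy}$ satisfies $c^\T\hx/\nu+z(\hx)\le(1+O(\ve))R\,O^*$.
\item[(b)] If $\ell$ is the discrete metric, then $\hx=x_{y_1}$ satisfies $c^\T\hx/\nu+z(\hx)\le(1+O(\ve))B\,O^*$.
\end{enumerate}
\end{theorem}

Theorem~\ref{saathm} uses only (P1) and (P2), and $X$ can be any finite set. This already gives the upper bound in Theorem~\ref{introgolden}.

\begin{theorem}\label{golden}
Let $X$ be a finite set satisfying \textup{(P1)} and \textup{(P2)}. With $N$ samples and unlimited computation, we can find $\hx\in X$ such that $h(\hx)\le(\varphi+O(\ve))\min_{x\in X}h(x)$ with probability at least $1-\delta$.
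\end{theorem}

\begin{proof}
Use an exact oracle, and take $\Xc=X$ and $\rho=\beta_1=\beta_2=\nu=1$. Define
\[
M(y)=\min_{x\in X}\bigl(c^\T x+\hE[\chi(A)g(x,y,A)]\bigr),
\]
with $x_y$ a minimizer. For $y\ge y_0$ and $A\notin H$, we have $g(x,y,A)\le T\le T'$ by~\eqref{infl} and~\eqref{heavy}. This gives (M1). Monotonicity in $y$ gives (M2).

At the first accepted scale, let $\hy$ minimize $M(y)+y/\varphi$ over $Y_0$. The minimum is at most $S\le\Ld$. Hence, for all $v\ge y_0$,
\[
M(\hy)+\hy/\varphi\le M(v)+v/\varphi+\ve\Ld.
\]
To see this, round $v$ up if $v\le2\Ld$, and use $v/\varphi>\Ld$ otherwise. Multiplying the inequality by $\varphi$ gives $M(\hy)+\hy\le\varphi(M(v)+v+\ve\Ld)$. Adding $v$ to it and using $1+1/\varphi=\varphi$ gives $M(\hy)+v\le\varphi(M(v)+v+\ve\Ld)$. So $\hy$ is $\varphi$-safe, and Theorem~\ref{saathm}(a) applies.
\end{proof}

\subsection{Solving the sampled problem}\label{solve}

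We now take $\Xc=\Pc$. We first construct a \emph{convex} model, and then show that every convex model has a $\Psi(\gamma,\beta_2)$-safe point.

The oracle may return a very distant and very expensive scenario. The corresponding linear bound could then exceed the truncation level $T'$, so we scale it down. Querying at $y^+$ in place of $y$ ensures that the scaled bound remains strong enough.

\begin{lemma}\label{cut}
Given $\bx\in\Pc$ and $y\in Y_0$, we can efficiently compute $\tx\in X$ and an affine function $L(x,y')$ with the following properties.
\begin{enumerate}
\item[(a)] $L\le\lob$ on $\Pc\times\R_+$. Moreover, $L$ is nonincreasing in $y'$, and its gradient in $x$ has norm at most $K':=\|c\|+K$.
\item[(b)] If $L(\bx,y)\le2\Ld$, then $\upb(\tx,y)\le\gamma L(\bx,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Round $\bx$ to $\tx$. For each sampled $A\notin H$, let $\bA$ be the oracle's answer on $(\tx,\rho y^+,A)$. Let $s_A$ be a subgradient of $g(\cdot,\bA)$ at $\bx$. Put $\ell_A=\ell(A,\bA)$ and $\omega_A=T'/\max\{T',g(0,\bA)\}$. Define
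\[
L(x,y')=c^\T x+\hE\Bigl[\chi(A)\,\omega_A\bigl(g(\bx,\bA)+s_A^\T(x-\bx)-y'\ell_A\bigr)\Bigr].
\]
The term for $A$ is at most $\omega_A(g(x,\bA)-y'\ell_A)$. This is at most $g(x,y',A)$, since $0<\omega_A\le1$ and $g(x,y',A)\ge0$. It is also at most $\omega_Ag(0,\bA)\le T'$. Part (a) follows.

For part (b), the oracle's guarantee and~\eqref{round} give
\begin{equation}\label{cert}
0\le g(\tx,By^+,A)\le\beta_1\bigl(g(\tx,\bA)-\rho y^+\ell_A\bigr)
\le\gamma\bigl(g(\bx,\bA)-y^+\ell_A\bigr).
\end{equation}
In particular, every term of $L(\bx,y)$ is nonnegative, so $c^\T\bx\le2\Ld$. Since $c^\T\tx/\nu\le\gamma c^\T\bx$, it remains to show that
\begin{equation}\label{term}
g(\tx,By^+,A)\le\gamma\,\omega_A\bigl(g(\bx,\bA)-y\ell_A\bigr).
\end{equation}
If $\omega_A=1$, this follows from~\eqref{cert}.

Suppose that $\omega_A<1$, so $g(0,\bA)>T'$. By (P2) and $\ld c^\T\bx\le T'/2$, we have $g(\bx,\bA)\ge g(0,\bA)/2$. By~\eqref{cert}, we have $\ell_A\le g(\bx,\bA)/y^+$. As $y^+\le3\Ld$,
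\[
\omega_A\bigl(g(\bx,\bA)-y\ell_A\bigr)\ \ge\ \omega_A\,\frac{\ve\Ld}{y^+}\,g(\bx,\bA)\ \ge\ \frac{\ve T'}6=T.
\]
On the other hand, $A\notin H$ and $By^+\ge\beta_1\beta_2y_0$. So~\eqref{infl} and~\eqref{heavy} give $g(\tx,By^+,A)\le\beta_1T\le\gamma T$. This proves~\eqref{term}.
\end{proof}

\begin{lemma}\label{build}
In polynomial time, we can construct a convex model and evaluate it on $Y_0$.
\end{lemma}

\begin{proof}
Put $\mu=\min\{1,\ve\Ld/(2K'R_0)\}$. For each $y\in Y_0$, run the ellipsoid method starting from the ball of radius $R_0$.

At a center outside $\Pc$, cut with a separating hyperplane. At a center $\bx\in\Pc$, apply Lemma~\ref{cut}, record $(\bx,\tx,L)$, and keep the halfspace $\{x:L(x,y)\le L(\bx,y)\}$. Stop if $L$ is constant in $x$, or when the ellipsoid has smaller volume than a ball of radius $\mu r_0$. This takes $O(d^2\log(2R_0/(\mu r_0)))$ steps~\cite{GLS}.

Let $\mathcal L$ contain the zero function and all functions recorded in \emph{all} runs. Define
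\[
M(y)=\min_{x\in\Pc}\ \max_{L\in\mathcal L}L(x,y).
\]
This function is nonnegative, nonincreasing and convex. It can be evaluated by linear programming, and it satisfies (M1) by Lemma~\ref{cut}(a).

For (M2), fix $y\in Y_0$, and let $x^\circ$ attain $M(y)$. We claim that the run for $y$ recorded a triple with
\begin{equation}\label{goodcut}
L(\bx,y)\le M(y)+\ve\Ld.
\end{equation}
This is immediate if the run stopped at a function that is constant in $x$. Otherwise, the set $(1-\mu)x^\circ+\mu\Pc\subseteq\Pc$ has larger volume than the final ellipsoid. One of its points $x'$ was therefore removed by a recorded function $L$. For this function,
\[
L(\bx,y)\le L(x',y)\le L(x^\circ,y)+2\mu R_0K'\le M(y)+\ve\Ld.
\]
Choose the triple of this run that minimizes $L(\bx,y)$, and let $x_y$ be its point $\tx$. If $M(y)\le\Ld$, then~\eqref{goodcut} and Lemma~\ref{cut}(b) give (M2).
\end{proof}

We next establish the two properties of $\Psi$ that we need.

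\begin{lemma}\label{psibound}
The relations in~\eqref{psiineq} hold.
\end{lemma}

\begin{proof}
The fraction in~\eqref{psi} equals $1+a(B-a)/(\beta-a+a^2)$. For fixed $B$, it is nonincreasing in $\beta$. Hence $\Psi(\gamma,\beta)\le\Psi(B,1)$.

Let $R_1=(B+1+2\sqrt{B^2-B+1})/3$. Then $R_1\ge B$ and $(R_1+B-1)^2=4R_1(R_1-1)$. It follows that
\[
R_1(1-a+a^2)-\bigl(1+(B-1)a\bigr)=R_1(a-a_0)^2,\qquad\text{where }a_0=\frac{R_1+B-1}{2R_1}\in[0,1].
\]
Thus $\Psi(B,1)=R_1$. Finally, $R_1-B=1/(2\sqrt{B^2-B+1}+2B-1)$ and $2\sqrt{B^2-B+1}\ge B+1$.
\end{proof}

\begin{lemma}\label{twopoint}
Let $R=\Psi(\gamma,\beta_2)$. Any two points $(b_1,v_1),(b_2,v_2)\in\R_+^2$ have a convex combination $(b,y)$ such that
\[
\gamma b+By\le R(b_1+v_1)\qquad\text{and}\qquad\gamma b+v_2\le R(b_2+v_2).
\]
\end{lemma}

\begin{proof}
Put $W_1=b_1+v_1$ and $W_2=Rb_2+(R-1)v_2$. The desired inequalities are $\gamma b+By\le RW_1$ and $\gamma b\le W_2$. If no convex combination satisfies both, the minimax theorem gives $\mu\in[0,1]$ such that
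\begin{equation}\label{sep}
\gamma b_j+\mu Bv_j>\mu RW_1+(1-\mu)W_2\qquad(j=1,2).
\end{equation}
For $j=1$, the left side is at most $\max\{\gamma,\mu B\}W_1$. Since $B\le R$, this maximum must equal $\gamma$, and
\begin{equation}\label{sepone}
(\gamma-\mu R)W_1>(1-\mu)W_2\ge0.
\end{equation}
In particular $\gamma>\mu R$, so $a:=\mu\beta_2<B/R\le1$.

Multiply~\eqref{sep} for $j=2$ by $\gamma-\mu R$, apply~\eqref{sepone}, and divide by $\gamma$. This yields
\[
(\gamma-\mu R)(b_2+av_2)>(1-\mu)\bigl(Rb_2+(R-1)v_2\bigr).
\]
We compare coefficients to obtain a contradiction. For $b_2$, we have $\gamma-\mu R\le(1-\mu)R$. For $v_2$, the inequality $(\gamma-\mu R)a\le(1-\mu)(R-1)$ is equivalent to
\[
\beta_2+(B-1)a\le R(\beta_2-a+a^2),
\]
which holds by~\eqref{psi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tech}]
Construct convex models by Lemma~\ref{build} until a scale is accepted. For the discrete metric, return $x_{y_1}$ and apply Theorem~\ref{saathm}(b).

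In general, put $R=\Psi(\gamma,\beta_2)$. Let $\hy$ be the \emph{largest} $y\in Y_0$ satisfying
\begin{equation}\label{rule}
\gamma M(y)+By\le RS+B\ve\Ld,
\end{equation}
and return $x_{\hy}$. By Theorem~\ref{saathm}(a), it suffices to show that $\hy$ is $R$-safe.

The point $y_1$ satisfies~\eqref{rule}, so $\hy$ exists and $M(\hy)\le M(y_1)\le\Ld$. Fix $v\ge y_0$. By~\eqref{rule} and~\eqref{Sbound},
\[
\gamma M(\hy)+B\hy\le R\bigl(M(v)+v+2\ve\Ld\bigr).
\]
Now apply Lemma~\ref{twopoint} to $(M(y_1),y_1)$ and $(M(v),v)$, obtaining $(b,y)$. Convexity gives $M(y)\le b$. Also, $y_0\le y\le RS/B\le\frac43\Ld$. Rounding $y$ up to $Y_0$ therefore gives a point satisfying~\eqref{rule}. Hence $\hy\ge y$, and
\[
\gamma M(\hy)+v\le\gamma b+v\le R\bigl(M(v)+v\bigr).
\]
The last two displays prove~\eqref{safe}.
\end{proof}

\subsection{Hardness results}

Both lower bounds are unconditional. The first limits only the number of samples. Let $\ell_{\max}$ denote the largest distance between two scenarios.

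\begin{theorem}\label{samplelower}
Let $\ve,\pi\in(0,\frac1{10})$ be rational. There is a DR set-cover instance with three elements, $\ld\le2$ and a line metric $\ell$ that has the following property. Any algorithm that achieves a ratio below $\varphi-6\ve$ with probability at least $2/3$, for every center $p$, needs at least
\[
\frac1{3\pi}\ \ge\ \frac{\ve\,\ell_{\max}}{9r}
\]
samples. If fractional first-stage decisions are allowed, the same holds with $4/3$ in place of $\varphi$.
\end{theorem}

For fixed $\ve$ and $\pi=2^{-n}$, the instance has size $O(n)$, so the bound is exponential.

\begin{proof}
Each of the elements $e_1,e_2,e_3$ is covered only by its own singleton set. The first-stage costs are $(a,0,1/\pi)$ and the second-stage costs are $(1,0,1/\pi)$, where $a\in[\frac12,1]$ is chosen below. Take $r=1$. Place the scenarios $\{e_1\},\emptyset,\{e_2\},\{e_3\}$ on a line, in this order, with consecutive gaps $1$, $1/(\ve\pi)$ and $1/\pi$. Then $\ell_{\max}\le3/(\ve\pi)$.

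Let $p^0$ be concentrated on $\emptyset$. Moving all mass to $\{e_1\}$ shows that $h(x)\ge ax_1+1-x_1$. Taking $x=(1,0,0)$ and $y=\ve$ in~\eqref{dual} shows that the optimum is at most $a+\ve$.

Let $p^1$ put mass $\pi$ on $\{e_2\}$ and the rest on $\emptyset$. Moving the mass on $\{e_2\}$ to $\{e_3\}$ shows that $h(x)\ge ax_1+x_3/\pi+1-x_3\ge ax_1+1$. Taking $x=0$ and $y=1$ shows that the optimum is at most $1$.

For integral decisions, choose a rational $a\in[1/\varphi,1/\varphi+\ve]$. If $x_1=0$, the ratio under $p^0$ is at least $1/(a+\ve)\ge\varphi-6\ve$. If $x_1=1$, the ratio under $p^1$ is at least $1+a\ge\varphi$.

For fractional decisions, choose $a=\frac12$. If $x_1\le\frac23$, the ratio under $p^0$ is at least $\frac23/(\frac12+\ve)\ge\frac43-6\ve$. Otherwise, the ratio under $p^1$ is at least $\frac43$.

Thus no output succeeds for both centers. The distributions of $N$ samples from $p^0$ and from $p^1$ are within total variation $N\pi$. The two success probabilities therefore sum to at most $1+N\pi$.
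\end{proof}

For the second bound, we specify the model of computation. A \emph{black-box algorithm} is given $c$, $\ld$, $r$ and the numerical bounds of Section~\ref{prelim}. It learns everything else by queries: samples, separation for $\Pc$, values of $\ell$, values and subgradients of $g$, and calls to subroutines (1)--(3). Its output $x\in X$ is charged $c^\T x+\max_q\E_{A\sim q}[G(x,A)]$. Here $G(x,A)\ge g(x,A)$ is the least cost of an integral completion, and $q$ ranges over the ball. Both our algorithm and that of~\cite{LS} are of this kind.

\begin{theorem}\label{bblower}
Fix $\alpha,\beta_1,\beta_2\ge1$, $\rho>1$ and $\ve>0$. There are instances of size $\poly(n)$, with constant $\ld$, a tree metric $\ell$ and subroutines \textup{(1)--(3)}, for which the following holds when $n$ is large. No black-box algorithm making at most $2^{n/2}$ queries achieves the ratio $\min\{\alpha,\rho\}\Psi(\rho\beta_1,\beta_2)-\ve$ with probability at least $2/3$ on all of them.
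\end{theorem}

\begin{proof}
We may assume $\alpha\le\rho$. We construct instances with local approximation factor $(1+\theta)\rho$, for an arbitrarily small constant $\theta>0$. This suffices because $\Psi$ is continuous and the given $\rho$ exceeds $1$: run the construction with $\rho/(1+\theta)$ and $\min\{\alpha,\rho/(1+\theta)\}$ in place of $\rho$ and $\alpha$.

Fix $a\in(0,\beta_2]$, and let $\theta<\min\{a,1\}$. Put
\[
\Delta=\beta_2/\theta,\qquad C=\alpha\gamma\Delta,\qquad Q=\lceil2nC/\theta^2\rceil.
\]
The instance has the following uniformly random secrets: an index $i^*\in[n]$, a nonzero key $\sigma\in\{0,1\}^n$, and the names of two scenarios.

\paragraph{Scenarios.}
Let $\A=\{0,1\}^n$ and $r=1$. There are four public scenarios $A_0,A_1,A_2,A_3$ and two secret scenarios $A_0',A_1'$. The tree joins $A_3$ to $A_2$ by an edge of length $2^n$. It joins every remaining scenario other than $A_0$ directly to $A_0$. That edge has length $\Delta$ for $A_1$, length $\theta$ for $A_0'$, length $1/\theta$ for $A_1'$, and length $2^n/\theta$ in all other cases.

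The center is one of two distributions. The first, $p^0$, is concentrated on $A_0$. The second, $p^1$, puts mass $2^{-n}$ on $A_2$ and the rest on $A_0$.

\paragraph{First-stage decisions.}
A decision consists of a key $u\in[0,1]^n$ and a variable $x_o\ge0$ for each \emph{option} $o$. For each index $i\in[n]$ and type $t\in\{0,1\}$, there is one \emph{cheap} option and one \emph{dear} option. The weight of $o$ is $x_o/Q$. The weights sum to at most $1$, and the remaining weight belongs to a \emph{null} option. The only other constraints of $\Pc$ are
\begin{equation}\label{key}
\text{total cheap weight}\ \le\ \|u-\tau\|_1\qquad\text{for all }\tau\in\{0,1\}^n\setminus\{\sigma\}.
\end{equation}
Thus an integral point can use cheap options only if its key is $\sigma$. The first-stage cost is $\theta$ times the total non-null weight.

\paragraph{Second-stage costs.}
Put $f_{00}=a$, $f_{11}=\Delta$ and $f_{01}=f_{10}=\theta$. On the scenarios $A_j$ and $A_j'$, for $j\in\{0,1\}$, the cost is the weighted average of the values of the options. The null option has value $C$. An option of index $i$ and type $t$ has the following values.
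\[
\begin{array}{l|ccc}
\text{scenario} & g,\ \text{cheap} & g,\ \text{dear} & G,\ \text{dear}\\ \hline
A_j & f_{jt} & \rho f_{jt} & \rho f_{jt}\\
A_j',\ \ i\ne i^* & \alpha\beta_1f_{jt} & \gamma f_{jt} & \alpha\gamma f_{jt}\\
A_j',\ \ i=i^* & \theta & \theta & \theta
\end{array}
\]
Set $g(x,A_3)=2^n$ and $G(x,A_3)=\alpha2^n$. All other costs are zero. There is one exception: at integral points with key $\sigma$, we set $G=g$ on every scenario.

Each $g(\cdot,A)$ is affine, and all table entries lie in $[\theta,C]$. Properties (P1)--(P4) hold with $\ld=C/\theta$. For (P3), note that $\Pc$ contains every decision with key in $[\frac13,\frac23]^n$ and total weight at most $1$.

\paragraph{The subroutines.}
Since $G\le\alpha g$, subroutine (3) can return an optimal integral completion.

Subroutine (2) sets the key to $0$, moves each cheap weight to the corresponding dear option, and rounds the variables down. This does not increase the first-stage cost. In each row of the table, the last entry is at most $\rho$ times either of the other entries. Rounding down moves weight at most $2n/Q$ to the null option. On the scenarios of the table, this adds at most $\theta^2\le\theta g(x,A)$. Together with $\alpha\le\rho$ for $A_3$, this shows that the local factor is at most $(1+\theta)\rho$.

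Subroutine (1) answers exactly if the key is $\sigma$ or $A$ is secret. Otherwise it returns the best of $A,A_0,A_1,A_2,A_3$. In the latter case there is no cheap weight, so $g(x,A_j')\le\beta_1g(x,A_j)$. Also, $\ell(A,A_j)\le\beta_2\ell(A,A_j')$. Hence the answer meets the required bound for $A'=A_j'$. Every other scenario is either one of the candidates or has cost zero.

\paragraph{The optimum.}
Use key $\sigma$ and put all weight on a cheap option of index $i^*$. With type $0$ and multiplier $y=\theta$, equation~\eqref{dual} shows that the optimum under $p^0$ is at most $a+2\theta$. With type $1$ and $y=1$, it shows that the optimum under either center is at most $1+2\theta$.

\paragraph{The algorithm's output.}
To separate over~\eqref{key}, it suffices to test a vertex $\tau$ nearest to the queried key, provided that this vertex is not $\sigma$. Consequently, no answer depends on the secrets unless the query names a secret scenario or has $\sigma$ as its chosen nearest vertex.

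Consider a reference run in which all queries are answered as if neither event occurs, and all samples equal $A_0$. This run is independent of the secrets. By a union bound, with probability $1-O(2^{-n/2})$ it agrees with the actual runs under both centers and outputs a key different from $\sigma$. By Markov's inequality, its output puts weight more than $\theta$ on index $i^*$ with probability at most $1/(\theta n)$.

Suppose that none of these exceptional events occurs, and let $x\in X$ be the output. Among the options with index different from $i^*$, let $w_1$ be the weight of type $1$. Let $w_0$ be their weight of type $0$ plus the null weight. Then $w_0+w_1\ge1-\theta$, and
\[
G(x,A_0')\ge\alpha\gamma aw_0,\qquad G(x,A_1')\ge\alpha\gamma\Delta w_1.
\]
Under $p^0$, move mass $\theta(1-\theta)$ to $A_1'$ and the rest to $A_0'$. Under $p^1$, move mass $(1-\theta)2^{-n}$ from $A_2$ to $A_3$, and move all mass on $A_0$ to $A_0'$. Both transports cost at most $1$. For large $n$, the costs of $x$ under the two centers are therefore at least
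\[
(1-\theta)\,\alpha(\gamma aw_0+Bw_1)\qquad\text{and}\qquad(1-\theta)\,\alpha(\gamma aw_0+1).
\]
Let $r_0$ and $r_1$ be the corresponding approximation ratios. The following bounds hold up to factors tending to $1$ as $\theta\to0$.

For $a=\beta_2$, comparison with the optimum bound $1+2\theta$ gives $r_0\ge\alpha B$. For $0<a\le1$, we obtain
\[
a^2r_0+(\beta_2-a)r_1\ \ge\ \alpha\bigl(Ba(w_0+w_1)+\beta_2-a\bigr),
\quad\text{so}\quad
\max\{r_0,r_1\}\ge\alpha\,\frac{\beta_2+(B-1)a}{\beta_2-a+a^2}.
\]
Choose $a$ according to which term attains the maximum in~\eqref{psi}, and then choose $\theta$ small. With probability $1-o(1)$, the algorithm fails under at least one center. Hence, for some center and some choice of secrets, it fails with probability at least $\frac12-o(1)$.
\end{proof}

\subsection{Applications to distributionally robust combinatorial optimization}

The problems and their LP relaxations are those of~\cite[Section 3.3]{LS}, where the standing assumptions are verified. We use the following oracles from that paper. All have $\beta_2=1$.
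\begin{itemize}
\item When all subsets are scenarios, $\beta_1=1$ for both metrics in Table~\ref{results}~\cite[Lemma 3.15]{LS}.
\item For scenarios of size at most $k$ and the discrete metric, $\beta_1=\frac{2e}{e-1}$ for vertex cover and $\beta_1=2$ for edge cover~\cite[Theorem 3.14]{LS}. These rely on~\cite{FJMM}.
\item For facility location with scenarios of size at most $k$, $\beta_1=6$ for both metrics~\cite[Theorem 3.20]{LS}.
\end{itemize}
We apply Theorem~\ref{tech} with $\nu=\alpha$ and complete the solution with subroutine (3). The total cost is at most $\alpha(c^\T\hx/\alpha+z(\hx))$. Up to $1+\ve$, the ratio is thus $\alpha\gamma$ for total variation and $\alpha\Psi(\gamma,1)$ in general.

\subsubsection{Vertex cover and edge cover}
Fix $\theta\in(0,1)$. Given $\bx$, use the LP-relative algorithm to cover every element that $\bx$ covers to extent at least $\theta$. This costs at most $\alpha c^\T\bx/\theta$. Any fractional completion of $\bx$ covers each remaining element of its scenario to extent at least $1-\theta$. So we may take $\rho=1/(1-\theta)$.

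For $\theta=1/(1+\beta_1)$, condition~\eqref{round} holds with $\gamma=1+\beta_1$. The ratio is $\alpha(1+\beta_1)$. Taking $\alpha=2$ for vertex cover and $\alpha=\frac32$ for edge cover gives the table entries.

\subsubsection{Facility location}
For each client $j$, let $d_j$ be the least radius such that the facilities within that radius have total $\bx$-value at least $\theta$. If the total value of $\bx$ is below $\theta$, set $d_j=\infty$ and open nothing. Otherwise, scan the clients in increasing order of $d_j$, greedily select disjoint balls of facilities, and open the cheapest facility in each. This costs at most $c^\T\bx/\theta$, and every client $j$ has an open facility within distance $3d_j$.

Consider a fractional completion of $\bx$. Split each assignment into a part supported by $\bx$ and a part supported by second-stage openings. For client $j$, the first part has mass less than $\theta$ at distances below $d_j$. Delete this mass, and redirect the rest of the first part to the open facility within $3d_j$. Then scale the assignments and the second-stage openings by at most $1/(1-\theta)$ to restore feasibility. This shows that we may take $\rho=3/(1-\theta)$.

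For $\theta=1/(1+3\alpha\beta_1)$, condition~\eqref{round} holds with $\alpha\gamma=1+3\alpha\beta_1$. The table entries follow from $\alpha=1.488$~\cite{Li} and~\eqref{psiineq}.

\subsubsection{Steiner tree}
We use the monotone relaxation in~\cite[Section 3.3.5]{LS}, whose optimum is at most twice the true optimum. It has $\alpha=2$. It also has a rounding algorithm with $\rho=10$ that works for any explicitly given list of scenarios~\cite{GRS,SGupta}.

This restricted guarantee suffices. The exact oracle for a scenario $A$ always answers from a polynomial-size list that depends only on $A$, and Lemma~\ref{cut} uses~\eqref{round} only on the oracle's answers. We round with respect to the union of these lists over the sample. The resulting ratios are $2\cdot2\cdot10=40$ and $4\Psi(10,1)<40.11$.

\appendix
\section{Proof of Theorem~\ref{saathm}}\label{saaproof}

\paragraph{Overview.}
We first show that the filtered costs concentrate and that the first accepted scale is $O(O^*)$. We then split the optimum into its cost on $H$ and the rest. The model accounts for the rest. On $H$, every first-stage decision does almost as well as the optimal one, provided that it is evaluated at a multiplier at least as large as the optimal multiplier. Safety bounds the cost of using that larger multiplier.

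\paragraph{Details.}
Fix $x^*\in\Xc$ and $y^*\ge0$ with $O^*=c^\T x^*+y^*+\E[g(x^*,y^*,A)]$.

Let $Z$ be a function of $A$ with values in $[0,b]$, and let $t>0$. The variance of $Z$ is at most $b\,\E Z$, so Bernstein's inequality gives
\[
\Pr\Bigl[\,|\hE Z-\E Z|>\tfrac\ve2(\E Z+t)\Bigr]\le2\exp\Bigl(-\frac{N\ve^2t}{12b}\Bigr).
\]
Outside this event,
\begin{equation}\label{conc}
\E Z\le(1+\ve)\hE Z+\ve t\qquad\text{and}\qquad\hE Z\le(1+\ve)\E Z+\ve t.
\end{equation}
We apply this at every scale, for all $x\in X$ and all $y'\le y$ in $Y$, to three functions:
\begin{enumerate}
\item[(i)] $Z=\one[A\in H_y]$, with $b=1$ and $t=\kappa$;
\item[(ii)] $Z=\one[A\notin H_{y'}]\,g(x,By^+,A)$, with $b=\gamma T$ and $t=\gamma\Ld$;
\item[(iii)] $Z=\one[A\notin H_{y'}]\min\{g(x^*,y^*,A),T'\}$, with $b=T'$ and $t=\Ld$.
\end{enumerate}
The bound on $Z$ in (ii) follows from~\eqref{infl} and~\eqref{heavy}. In all cases $b/t\le6\ld/\ve^3$, and there are $O(J|X|/\ve^2)$ functions. By the choice of $N$, with probability at least $1-\delta$ they all satisfy~\eqref{conc}. We assume this from now on. In particular, (i) gives
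\begin{equation}\label{mass}
\hat p(H_y)\le\kappa\ \Rightarrow\ p(H_y)\le2\kappa,\qquad\quad
\hat p(H_y)>\kappa\ \Rightarrow\ p(H_y)\ge\kappa/2.
\end{equation}

\begin{claim}\label{large}
If $y\in Y$ satisfies $y\ge y^*$ and $\hat p(H_y)>\kappa$, then $\Ld\le3\ve O^*$.
\end{claim}

\begin{proof}
For $A\in H_y$, inequalities~\eqref{infl} and~\eqref{heavy} give $g(x^*,y^*,A)\ge T-\ld O^*$. By~\eqref{mass},
\[
O^*\ge\frac\kappa2(T-\ld O^*)=\frac\Ld{2\ve}-\frac\ve2O^*.\qedhere
\]
\end{proof}

At any scale for which $y_0$ exists, write $O^*=b^*+y^*+D$, where
\[
b^*=c^\T x^*+\E[\chi(A)g(x^*,y^*,A)],\qquad D=\E\bigl[\one[A\in H]\,g(x^*,y^*,A)\bigr].
\]
By (M1) and (iii),
\begin{equation}\label{Mupper}
M(v)\le\lob(x^*,v)\le\lob(x^*,y^*)\le(1+\ve)b^*+\ve\Ld\qquad\text{for all }v\ge\max\{y_0,y^*\}.
\end{equation}

\begin{claim}\label{accept}
Every scale $\Ld\ge2O^*$ is accepted. Hence the first accepted scale satisfies $\Ld\le4O^*$.
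\end{claim}

\begin{proof}
We have $y^*\le\Ld/2$. Round $y^*$ up to $v\in Y$. By Claim~\ref{large}, $\hat p(H_v)\le\kappa$, so $y_0$ exists and $y_0\le v$. Now~\eqref{Mupper} gives
\[
S\le M(v)+v\le(1+\ve)O^*+2\ve\Ld\le\Ld.
\]
The first accepted scale is either $\eta\le O^*$ or twice a scale smaller than $2O^*$.
\end{proof}

Work from now on at the first accepted scale, and put $v=\max\{y_0,y^*\}$. We claim that $v\le y^*+6\ve O^*$. If $y^*>y_0-\ve\Ld$, this follows from $\Ld\le4O^*$. Otherwise, Claim~\ref{large} applies to $y_0-\ve\Ld$ and gives $y_0\le2\Ld\le6\ve O^*$. Together with~\eqref{Mupper}, this shows that
\begin{equation}\label{visible}
M(v)+v\le O^*-D+11\ve O^*.
\end{equation}

Let $\hy\in Y_0$ satisfy $M(\hy)\le\Ld$, and let $\hx=x_{\hy}$. By (ii) and (M2),
\begin{equation}\label{kept}
c^\T\hx/\nu+\E[\chi(A)g(\hx,B\hy^+,A)]
\le(1+\ve)\upb(\hx,\hy)+\ve\gamma\Ld
\le\gamma M(\hy)+4\ve\gamma\Ld.
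\end{equation}

\paragraph{Part (a).}
Evaluate~\eqref{dual} for $\hx$ at $y=\max\{B\hy^+,v\}$. Since $y\ge y^*$, inequalities~\eqref{infl} and~\eqref{mass} give
\[
\E\bigl[\one[A\in H]\,g(\hx,y,A)\bigr]\le D+2\kappa\ld c^\T x^*\le D+2\ve O^*.
\]
Since $y\ge B\hy^+$, inequality~\eqref{kept} bounds the contribution of the scenarios outside $H$. Using safety and then~\eqref{visible}, we obtain
\begin{align*}
c^\T\hx/\nu+z(\hx)
&\le\gamma M(\hy)+\max\{B\hy,v\}+D+O(\ve)B\,O^*\\
&\le R(O^*-D)+D+O(\ve)R\,O^*\\
&\le(1+O(\ve))R\,O^*.
\end{align*}

\paragraph{Part (b).}
Take $\hy=y_1$, and evaluate~\eqref{dual} at $y=By_1^+$. Under the discrete metric, $\ell(A'',A')\le\ell(A,A')$ whenever $A'\ne A$. So for all scenarios $A$ and $A''$,
\[
g(\hx,y,A)\le g(\hx,A)+g(\hx,y,A'')\le g(x^*,y^*,A)+\ld c^\T x^*+g(\hx,y,A'').
\]
Integrate over $A\in H$, and average over $A''\sim p$ conditioned on $A''\notin H$. As $p(H)\le2\kappa\le2\ve$, this gives
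\[
\E\bigl[\one[A\in H]\,g(\hx,y,A)\bigr]\le D+2\ve O^*+3\ve\,\E[\chi(A)g(\hx,y,A)].
\]
By~\eqref{kept}, the last term is $O(\ve)B\,O^*$. Combining~\eqref{kept}, \eqref{Sbound} and~\eqref{visible}, we conclude that
\begin{align*}
c^\T\hx/\nu+z(\hx)
&\le\gamma M(y_1)+By_1+D+O(\ve)B\,O^*\\
&\le BS+D+O(\ve)B\,O^*\ \le\ (1+O(\ve))B\,O^*.
\end{align*}
This completes the proof.\qed

\end{document}
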